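# Property P for closed 3-braids from the theorems of Casson and Novikov

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Menasco and Zhang that positive braid knots and knots of braid index three have Property P. Apart from one knot and its mirror image, a nontrivial closed 3-braid knot with vanishing Casson invariant has small exponent sum. Its exterior is then fibred by the argument of an explicit loop of cubic polynomials. One piecewise linear cut and paste turns this fibration into a taut foliation of any $1/n$ surgery.

## 1. Introduction

**Theorem** (Menasco–Zhang [MZ]). *Let $K\subset S^3$ be a nontrivial knot which is the closure of a positive braid, a negative braid, or a 3-braid. Then $K$ has Property P: no nontrivial Dehn surgery on $K$ is simply connected.*

### Previous proofs

Menasco and Zhang introduced the strategy of using the Casson invariant for some 3-braids and laminations for the rest. Their proof needs a long case analysis. It also uses the cyclic surgery theorem, Wu's theorem on arborescent knots, Xu's genus theorem, sutured manifolds and essential laminations.

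The simplest earlier proof I know is that of Dasbach and Li [DL]. They prove more: except for the trefoil, all surgeries with slope in $(-2,2)$ contain essential laminations. They avoid the Casson invariant. Instead they use Xu's genus theorem, Gabai's sutured manifold theory, the Gabai–Oertel theorem and Li's theorems on laminar branched surfaces. They finish with a case check of short braid words and the Delman–Roberts theorem for the knot $5_2$.

Property P is now known for all knots, by gauge theory [KM] or by Perelman's work together with [GL]. Both routes are far deeper.

### What is new

The theorem is not new; the contribution is a simpler proof of it at full strength. The proof uses no minimal genus theorem, sutured manifolds, branched surfaces, laminations or cyclic surgery theorem, and it quotes no known case of Property P. Its new parts are:

- a short induction bounding the exponent sum when the Casson invariant vanishes (§3);
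- an explicit construction of the required foliation (§5);
- a formula giving both the fibration and the arc that this construction needs (§6).

The existence of foliations as in §5 is due to Roberts [R], and a lamination version appears in [MZ]. The knots of §6 are known to be fibred [Ni, St]. The idea of fibring a closed braid by the argument of a loop of polynomials is taken from Bode [B]. None of these results is assumed. Section 2 is the argument of [MZ], with a proof of Van Buskirk's inequality [V] included.

### Tools

Since $H_1(K(p/q))=\mathbb Z/p$, only the surgeries $K(1/n)$ with $n\neq0$ matter. Property P is invariant under mirror image. Write the symmetrized Alexander polynomial as
$$A_K(t)=1+a_2(K)\,\xi+O(\xi^2),\qquad \xi=t+t^{-1}-2 .$$
We quote two classical theorems.

**Casson** [AM]. *The Casson invariant of $K(1/n)$ is $n\,a_2(K)$, and that of a homotopy sphere is $0$. So $K$ has Property P if $a_2(K)\ne0$.*

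**Novikov** ([No]; see [So] for the $C^0$ case). *A cooriented codimension-one $C^0$ foliation of a closed simply connected 3-manifold has a compact leaf.*

We also use two textbook formulas. The first is the skein relation
$$a_2(K_+)-a_2(K_-)=\operatorname{lk}(L_0). \tag{1}$$
For the second [KT, §3.4], let $B$ be the reduced Burau representation,
$$B(\sigma_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad B(\sigma_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix}.$$
If the knot $K$ is the closure of a 3-braid $\beta$ with exponent sum $e$, then
$$(t+1+t^{-1})A_K(t)=t^{e/2}+t^{-e/2}-t^{-e/2}\operatorname{tr}B(\beta). \tag{2}$$

## 2. Positive braids

**Lemma 1.** *If a nontrivial knot $K$ is the closure of a positive braid word, then $a_2(K)>0$.*

*Proof.* Induct on the sum of the subscripts in the word. If the top generator occurs only once, destabilize. Otherwise take the least $i$ for which there is a subword $\sigma_i v\sigma_i$ with $v$ a word in $\sigma_1,\dots,\sigma_{i-1}$. By minimality, $v$ contains $\sigma_{i-1}$ at most once. Commutations therefore produce a subword $\sigma_i\sigma_{i-1}\sigma_i$ or $\sigma_i^2$.

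In the first case, the braid relation lowers the sum. In the second, (1) gives $a_2(K)=a_2(K')+\operatorname{lk}(L_0)$, where $K'$ and $L_0$ arise by replacing $\sigma_i^2$ by $1$ and by $\sigma_i$. By induction $a_2(K')\ge0$. All crossings of $L_0$ are positive, and the remaining $\sigma_i$ is a crossing between its two components. So $\operatorname{lk}(L_0)>0$. ∎

By Casson's theorem, this settles positive and negative braids.

## 3. Three-braids with vanishing Casson invariant

Put $R=\sigma_1$, $L=\sigma_2^{-1}$ and $\Delta=\sigma_1\sigma_2\sigma_1$. Modulo the central element $\Delta^2$, the braid group is generated by $x=\Delta$ and $y=\sigma_1\sigma_2$, and
$$x^2=y^3=1,\qquad R=y^{-1}x,\qquad L=yx. \tag{3}$$
So, modulo $\Delta^2$, every braid is conjugate to $1$, $x$, $y^{\pm1}$, or a positive word in $R,L$ (compare [Mu]). The first two do not close to knots. The third gives powers of $\sigma_1\sigma_2$, which §2 covers. We may therefore assume that $K$ is the closure of
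$$\beta=\Delta^{2k}w,\qquad k\in\mathbb Z,\quad w\text{ a positive word in }R,L.$$

Let $N$ be the length of $w$ and $e$ the exponent sum of $\beta$. The permutation of $w$ is a 3-cycle, so both letters occur, and $N=2m$ and $e$ are even. We regard $w$ as a cyclic word. Taking the mirror image and conjugating by $\Delta$ exchanges $R$ with $L$ and negates $k$ and $e$.

**Proposition 2.** *Suppose that $K$ is nontrivial and $a_2(K)=0$. Then either $|e|\le N-4$, or $\beta=\Delta^2LRL^3R$ up to conjugacy and mirror image.*

*Proof.* Set $E=e^2/4-3a_2(K)$. Expanding (2) gives
$$t^{-e/2}\operatorname{tr}B(\beta)=-1+(E-1)\xi+O(\xi^2).$$
Since $B(\Delta^2)=t^3I$, the left side does not depend on $k$. So $E=E(w)$ depends only on $w$, and we may compute it with $k=0$. It is unchanged when $R$ and $L$ are exchanged.

Deleting a square $RR$ or $LL$ does not change the permutation. Hence $w$ is obtained by inserting squares into a word $(RL)^m$ with $3\nmid m$.

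*The initial words.* The matrix $B(RL)$ has determinant $1$ and trace $-1-\xi$. Write this trace as $2\cos\psi$. The $m$th power has trace $2\cos m\psi$, and differentiating at $\psi=2\pi/3$ gives
$$E((RL)^m)=\begin{cases}1-m,& m\equiv1 \pmod 3,\\ 1+m,& m\equiv 2\pmod 3.\end{cases} \tag{4}$$

*Inserting a square.* By symmetry, let $w=RRw'$, of length $N=2m$. The closure of $Rw'$ is a two-component link with $N-1$ crossings. Let $l$ be its linking number and $s$ the sum of the signs of its self-crossings, so that $e-1=2l+s$. By (1),
$$E(w)-E(w')=(e-1)-3l=s-l .$$
Suppose that $2j$ crossings are between different components. The initial $R$ is one of them, so $j\ge1$ and $l\ge1-j$. Also $s\le N-1-2j$. Thus
$$s-l\le N-2-j\le N-3.$$
Equality throughout would force $L$ to occur exactly once, at a crossing between different components. But a generator that occurs once gives a nugatory crossing, which is a self-crossing. Therefore
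$$E(w)-E(w')<2m-3=(m-1)^2-(m-2)^2 .$$
In other words, *inserting a square strictly increases $d(w)=(m-1)^2-E(w)$.*

*Conclusion.* By (4), $d(RL)=0$, $d(RLRL)=-2$, and $d((RL)^m)>0$ for $m\geq4$. Up to symmetry, the only word obtained by inserting one square into $RLRL$ is $R^3LRL$. For this word $l=0$ and $s=1$, so $E=4$ and $d=0$. Hence, up to symmetry, $d(w)>0$ for every word except $RL$, $RLRL$ and $R^3LRL$.

Now let $k$ be arbitrary and suppose $a_2(K)=0$, so that $(e/2)^2=E(w)$. If $d(w)>0$, then $|e|/2<m-1$, that is, $|e|\le N-4$. For the three remaining words:

- $E(RL)=0$ forces $k=0$, and $K$ is the unknot.
- $E(RLRL)=3$ is not a square.
- In the last case, mirror if necessary so that $w=LRL^3R$. Then $e=6k-2=\pm4$, so $k=1$. ∎

## 4. The exceptional knot

**Lemma 3.** *The closure of $\Delta^2LRL^3R$ has Property P.*

*Proof.* Let $\gamma=\sigma_1^3\sigma_2\sigma_1^{-2}\sigma_2^2$. By (3), $y^{-1}\gamma y=LRL^3R$ modulo $\Delta^2$. Comparing exponent sums shows that $\gamma$ is conjugate to the given braid. The matrices
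$$X=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad Y=\begin{pmatrix}0&1\\-1&2\end{pmatrix},\quad Z=\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
satisfy $XY=YZ=ZX$ and $XZY=-Z^{-3}$.

At a crossing $\sigma_i$, the Wirtinger relation changes the labels $(U,V)$ in positions $i,i+1$ to $(UVU^{-1},U)$. Along $\gamma$ we get
$$\begin{aligned}(Z,X,Y)&\xrightarrow{\sigma_1}(Y,Z,Y)\xrightarrow{\sigma_1}(X,Y,Y)\xrightarrow{\sigma_1}(Z,X,Y)\xrightarrow{\sigma_2}(Z,Z,X)\\ &\xrightarrow{\sigma_1^{-2}}(Z,Z,X)\xrightarrow{\sigma_2}(Z,Y,Z)\xrightarrow{\sigma_2}(Z,X,Y).\end{aligned}$$
This defines a representation of the knot group in $SL_2(\mathbb Z)$ that sends the first meridian $\mu$ to $Z$.

Follow the knot from the start of the first strand. At the successive undercrossings its label is conjugated by $Y,Z,X,Z^{-1},Y,Z,X,Z^{-1}$. The writhe is $4$, so a suitably oriented longitude $\ell$ is sent to
$$(Z^{-1}XZY)^2Z^{-4}=Z^{-12}.$$
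Thus $\mu\ell^n\mapsto Z^{1-12n}$. For $n\ne0$, reduction modulo $|12n-1|\ge 11$ kills this matrix but not $Z$. So killing $\mu\ell^n$ leaves a nontrivial group. ∎

## 5. A foliation from one arc

Let $S$ be a compact connected orientable surface with one boundary circle, and give that circle either orientation. Let $\varphi$ be an orientation-preserving diffeomorphism of $S$. The mapping torus
$$M=S\times[0,1]\,/\,(x,1)\sim(\varphi(x),0)$$
carries the upward flow $\partial/\partial t$, where $t$ is the second coordinate.

**Lemma 4.** *Suppose there are a properly embedded arc $\alpha\subset S$ with endpoints $x_1,x_2$, and disjoint arcs $I_1,I_2\subset\partial S$, such that:*

1. *$\alpha\cap\varphi(\alpha)=\emptyset$;*
2. *$\varphi$ is the identity on $\partial S\setminus(I_1\cup I_2)$;*
3. *for $j=1,2$, the points $x_j$ and $\varphi(x_j)$ lie in the interior of $I_j$, in this order.*

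*Let $\ell=\partial S\times\{0\}$, and let $\mu$ be the closed flow line through a point of $\partial S\setminus(I_1\cup I_2)$. Then for every $n\ge1$ the Dehn filling of $M$ along $\mu-n\ell$ is not simply connected.*

*Proof.* Choose $\lambda>0$ with
$$\lambda+\lambda^{-1}-2=1/n .$$
Write $\langle a,b\rangle$ for the measure on $[0,2]$ with density $a$ on $[0,1]$ and density $b$ on $[1,2]$. Let $h_\lambda$ be the increasing homeomorphism of $[0,2]$ that carries $\langle1,\lambda\rangle$ to $\langle\lambda,1\rangle$. Dividing both measures by $\lambda$ shows that $h_\lambda^{-1}=h_{1/\lambda}$.

*The foliation.* Flow $\alpha\times\{0\}$ for times $\tau\in(0,2)$. By condition 1 this sweeps out an embedded wall
$$W=\alpha\times(0,1]\ \cup\ \varphi(\alpha)\times[0,1).$$
Cut the fibres of $M$ along $W$, and rejoin height $\tau$ on one side to height $h_\lambda(\tau)$ on the other.

To do this inside $M$, thicken $\alpha$ to a thin band $U=\alpha\times[0,1]$ disjoint from $\varphi(U)$, with second coordinate $u$. In the flow box $U\times(0,2)$, replace the level surfaces by the ramps
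$$\tau=(1-u)\tau_0+u\,h_\lambda(\tau_0),\qquad 0<\tau_0<2.$$
The ramps are disjoint, fill the box, and flatten onto fibres as $\tau_0$ tends to $0$ or $2$. We obtain a $C^0$ foliation $\mathcal F$ of $M$, transverse to $\partial M$ and cooriented by the flow. Every ramp and every remaining piece of a fibre meets $\partial M$, so every leaf does.

*A transverse measure on the boundary.* The oriented circle $\partial S$ crosses the two ends of $\alpha$ in opposite directions. So, moving forward along $\partial S$, the regluing map at the $j$th end of the wall is $h_{\lambda_j}$, where $\{\lambda_1,\lambda_2\}=\{\lambda,\lambda^{-1}\}$.

On $\partial S\times[0,1]$ use the transverse measure $\lambda_j\,dt$ in the rectangle $[x_j,\varphi(x_j)]\times[0,1]$ for $j=1,2$, and use $dt$ elsewhere. The $j$th end of the wall consists of the first vertical side of this rectangle (where $\tau\le1$) and the second (where $\tau\ge1$). The measure just before the wall is therefore $\langle1,\lambda_j\rangle$, and the measure just after it is $\langle\lambda_j,1\rangle$. These are matched by $h_{\lambda_j}$. So we have an invariant transverse measure for $\mathcal F|_{\partial M}$.

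*The boundary slope.* Integrating this measure gives a continuous function $\Phi$ on the universal cover of $\partial M$. It maps each flow line homeomorphically onto $\mathbb R$, and its level sets are the leaves. Its period along $\mu$ is $1$.

The curve $\ell$ runs along leaves except where it crosses the wall, at the two points $\varphi(x_j)$, where $\tau=1$. The interval $[0,1]$ has measure $1$ just before the wall and $\lambda_j$ just after it. So the period of $\Phi$ along $\ell$ is
$$(\lambda_1-1)+(\lambda_2-1)=1/n .$$
Hence the deck transformation $\mu-n\ell$ preserves every level set, and $\mathcal F|_{\partial M}$ is a foliation by parallel circles of that class.

*Filling.* Cap these circles with the meridian discs of the filling solid torus. This gives a cooriented foliation of the filled manifold, in which the core of the solid torus is a closed transversal meeting every leaf. If the manifold were simply connected, Novikov's theorem would give a compact leaf. That leaf would have nonzero intersection number with the null-homologous core, which is impossible. ∎

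## 6. A loop of cubic polynomials

We return to the notation of §3.

**Proposition 5.** *If $|e|\le N-4$, then $K$ has Property P.*

*Proof.* The hypothesis is invariant under mirror image, so it suffices to treat $K(-1/n)$ for $n\ge1$. Rotate $w$ so that it begins with $R$. Let $a$ be the number of $R$'s in $w$, and put
$$p=a+3k=(N+e)/2,\qquad\text{so that}\quad 2\le p\le N-2 .$$
Arguments of complex numbers will be measured in full turns, in $\mathbb R/\mathbb Z$.

*The word $w$.* Choose a smooth $N$-periodic function $r(\theta)>0$ that equals $1$ at the integers. On $(j-1,j)$ require $r<1$ if the $j$th letter of $w$ is $R$, and $r>1$ if it is $L$. Then $s(\theta)=r(\theta)\exp(2\pi i\theta)$ never equals $-1$. Define
$$c(\theta)=2\,\frac{1-s(\theta)}{1+s(\theta)},\qquad Q_\theta(z)=z^3-3z-c(\theta).$$
The critical values of $Q_\theta$ are nonzero:
$$Q_\theta(-1)=2-c=\frac{4s}{1+s},\qquad Q_\theta(1)=-2-c=\frac{-4}{1+s}. \tag{5}$$

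At integer times $c=0$, and the roots are $-\sqrt3,0,\sqrt3$. Moving $c$ along the real axis to $2$ makes the first two roots collide, and moving it to $-2$ makes the last two collide. During a letter $R$, the point $c$ stays in the right half-plane and goes once counterclockwise around $2$. During a letter $L$, it stays in the left half-plane and goes once clockwise around $-2$. So over one period the roots of $Q_\theta$ trace the braid $w$, and $Q_\theta(-1)$ winds $a$ times around $0$.

*The full twists.* Let $J=[-\frac14,\frac54]$. Choose a smooth function $g\colon\mathbb R\to\mathbb R$ with
$$0<g'<1,\qquad g(\theta+N)=g(\theta)+p,\qquad g(-\tfrac14)=0,\qquad g(\tfrac54)=1 .$$
This is possible because $0<p-1<N-\frac32$. Choose a smooth unit complex number $\rho(\theta)$ with $\arg\big(\rho^3Q_\theta(-1)\big)=g(\theta)$. Over one period $\rho$ makes $(p-a)/3=k$ full turns. Thus
$$P(z,\theta)=\rho(\theta)^3\,Q_\theta\big(z/\rho(\theta)\big)$$
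is a loop of monic cubics whose roots trace $\Delta^{2k}w$. That is, $K=P^{-1}(0)\subset\mathbb C\times\mathbb R/N\mathbb Z$.

*The fibration.* Let $f=\arg P$ on the complement of $K$. It is a submersion wherever $\partial P/\partial z\ne0$. By (5), along the two remaining curves $z=-\rho$ and $z=\rho$ it equals $g(\theta)$ and $g(\theta)-\theta+\frac12$ respectively. Both have nonzero derivative, so $f$ has no critical points.

Write $S^3=(D\times\mathbb R/N\mathbb Z)\cup(\partial D\times D^2)$, where $D\subset\mathbb C$ is a large round disc centred at $0$. Near $\partial D$, multiply the lower-order terms of $P$ by a radial cutoff function. The derivative of $f$ with respect to $\arg z$ stays positive there. Now $f$ extends over the second solid torus as $3\arg z$, still without critical points.

Let $M$ be the complement in $S^3$ of the thin tube $|P|<\varepsilon$ around $K$. On $\partial M$ we have coordinates $(\tilde\theta,f)$, where $\tilde\theta\in\mathbb R/3N\mathbb Z$ lifts $\theta$ and parametrizes $K$. So $f\colon M\to\mathbb R/\mathbb Z$ is a fibre bundle, and $S=f^{-1}(0)$ is a Seifert surface. Orient the longitude $\ell=\partial S$ by $\tilde\theta$, and the meridians $\mu=\{\tilde\theta=\text{const}\}$ by $f$. Since $P$ is holomorphic in $z$, these are the standard orientations, and $\mu-n\ell$ has slope $-1/n$.

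*The arc.* For $\theta\in J$, the number $c(\theta)$ is real only at $\theta=0,\frac12,1$, where it is nonnegative. Hence the segment from $2$ to $c(\theta)$ misses $-2$, the other critical value of $z^3-3z$. The two lifts of this segment starting at the critical point $-1$ therefore form a smooth arc joining two distinct roots of $Q_\theta$.

Multiply this arc by $\rho(\theta)$, place it in $\mathbb C\times\{\theta\}$, and call its intersection with $M$ the arc $\alpha_\theta$. It varies smoothly with $\theta$, and has a parameter $u$ in which
$$P=(1-u^2)\,P(-\rho,\theta).$$
In particular $f=g(\theta)$ on $\alpha_\theta$.

The arcs $\alpha_\theta$, for $\theta\in J$, lie in distinct slices $\mathbb C\times\{\theta\}$. So they sweep out an embedded square $\Sigma$, transverse to $\partial M$, across which $f$ increases from $0$ to $1$ without critical points. The two sides of $\Sigma$ on $\partial M$ lie over two disjoint lifts of $J$ to $\mathbb R/3N\mathbb Z$. Along each of them $\tilde\theta$ increases with $f$. Enlarge these lifts slightly to disjoint arcs $I_1,I_2$ of $\mathbb R/3N\mathbb Z\cong\partial S$.

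By a partition of unity, choose a vector field $V$ on $M$ with $df(V)=1$ that is tangent to $\partial M$ and to $\Sigma$. Require also that $V=\partial/\partial f$ on the part of $\partial M$ where $\tilde\theta\notin I_1\cup I_2$. Its flow presents $M$ as the mapping torus of the time-one map $\varphi\colon S\to S$, and $\varphi(\alpha_{-1/4})=\alpha_{5/4}$.

Conditions 1–3 of Lemma 4 now hold for $\alpha=\alpha_{-1/4}$, with the same $\mu$ and $\ell$. So $K(-1/n)$ is not simply connected. ∎

**Proof of the Theorem.** Positive and negative braids were settled in §2. Any other 3-braid that closes to a knot is conjugate to some $\Delta^{2k}w$. If $a_2(K)\ne0$, Casson's theorem applies. If $a_2(K)=0$, Proposition 2 shows that Lemma 3 or Proposition 5 applies. ∎

## References

[AM] S. Akbulut and J. McCarthy, *Casson's Invariant for Oriented Homology 3-Spheres*, Princeton University Press, 1990.

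[B] B. Bode, *Braided open book decompositions in $S^3$*, arXiv:2111.05187.

[DL] O. Dasbach and T. Li, *Property P for knots admitting certain Gabai disks*, Topology Appl. 142 (2004), 113–129.

[GL] C. Gordon and J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989), 371–415.

[KM] P. Kronheimer and T. Mrowka, *Witten's conjecture and Property P*, Geom. Topol. 8 (2004), 295–310.

[KT] C. Kassel and V. Turaev, *Braid Groups*, Graduate Texts in Mathematics 247, Springer, 2008.

[Mu] K. Murasugi, *On closed 3-braids*, Mem. Amer. Math. Soc. 151 (1974).

[MZ] W. Menasco and X. Zhang, *Positive knots and knots with braid index three have Property-P*, arXiv:math/0010154.

[Ni] Y. Ni, *Closed 3-braids are nearly fibred*, arXiv:math/0510243.

[No] S. P. Novikov, *Topology of foliations*, Trudy Moskov. Mat. Obshch. 14 (1965), 248–278.

[R] R. Roberts, *Constructing taut foliations*, Comment. Math. Helv. 70 (1995), 516–545; and *Taut foliations in punctured surface bundles, I*, Proc. London Math. Soc. 82 (2001), 747–768.

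[So] V. V. Solodov, *Components of topological foliations*, Math. USSR-Sb. 47 (1984), 329–343.

[St] A. Stoimenow, *Properties of closed 3-braids*, arXiv:math/0606435.

[V] J. Van Buskirk, *Positive knots have positive Conway polynomials*, Lecture Notes in Math. 1144 (1985), 146–159.
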